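\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\step}[1]{\smallskip\noindent{\bf step #1}}
\def\pa{\partial}
\def\e{\varepsilon}
\def\Rey{{\rm Re}}
\def\ve{{\bf e}}

\begin{document}

\title{On Long's vortex and its critical flow force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of Long's vortex, the self similar viscous core of a potential swirl, and classify all solutions of Long's equations. They form a single curve. There is no vortex below a positive critical flow force, and there are at least two above it. Each of them is the high Reynolds number limit of exact Navier--Stokes flows in a half space, where we exhibit three flows with the same circulation and flow force.
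\end{abstract}

\maketitle

\section{Introduction}

This paper concerns swirling jets governed by the steady Navier--Stokes equations
\be\label{NS}
\left|\begin{array}{l}
u\cdot\nabla u+\nabla p=\nu\Delta u\\
\nabla\cdot u=0
\end{array}\right.
\ee
in the half space $z>0$ of $\mathbb R^3$. The question is how viscosity resolves the singularity of the potential vortex $u_\phi=K/r$ when the Reynolds number $\Rey=K/\nu$ is large.

\subsection{The slender vortex problem}

All flows below are axisymmetric.

\smallskip
\noindent\underline{Long's equations}. In a slender core, \eqref{NS} is approximated by the quasi-cylindrical system
\be\label{QC}
\left|\begin{array}{l}
(u_r\pa_r+u_z\pa_z)u_z+\pa_zp=\frac\nu r\pa_r(r\pa_ru_z)\\[2pt]
(u_r\pa_r+u_z\pa_z)(ru_\phi)=\nu r\pa_r\left(\frac1r\pa_r(ru_\phi)\right)\\[2pt]
r\pa_rp=u_\phi^2,\qquad \pa_r(ru_r)+\pa_z(ru_z)=0.
\end{array}\right.
\ee
Long \cite{Lo61} looked for solutions with Stokes stream function $2\nu zF(x)$ and
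\be\label{ansatz}
x=\frac{K^2r^2}{16\nu^2z^2},\quad u_z=\frac{K^2}{4\nu z}F'(x),\quad u_\phi=\frac KrG(x),\quad p=-\frac{K^4}{32\nu^2z^2}S(x).
\ee
After one integration from the axis, \eqref{QC} becomes
\be\label{long}
xF''+FF'=xS,\qquad xG''+FG'=0,\qquad x^2S'=-G^2.
\ee
A {\em Long vortex} is a solution of \eqref{long}, smooth on $[0,+\infty)$, such that
\be\label{bc}
F(0)=G(0)=0,\qquad G(+\infty)=1,\qquad S(+\infty)=0.
\ee
Its {\em flow force} is the normalized flux of axial momentum
\be\label{defM}
M=\frac{2\pi}{K^2}\int_0^{+\infty}(u_z^2+p)\,rdr=\pi\int_0^{+\infty}\left(F'^2-\frac S2\right)dx.
\ee

\noindent\underline{Conical vortices}. A {\em conical vortex} is a solution of \eqref{NS} which is smooth in $\{z\ge0\}\setminus\{0\}$, with $u$ and $p$ homogeneous of degrees $-1$ and $-2$, and with
$$u_z=0,\quad u_\phi=\frac Kr\qquad\mbox{on}\ \ z=0.$$
The radial velocity on the plane is not prescribed. The flow force $J$ of a conical vortex is the flux of axial momentum, viscous stresses included, through an upper half sphere centered at the origin. It does not depend on the radius.

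\subsection{Previous works and related problems}

Long's vortex is a standard model for the core of a tornado and for vortex breakdown, see \cite{DR06,SH99}.

\smallskip
\noindent{\em Numerical and formal results}. The computations of Long \cite{Lo61} and of Burggraf and Foster \cite{BF77} indicate that there is no solution for $M<M_*\approx3.75$, and that there are two for $M>M_*$. Foster and Smith \cite{FS89} described both branches for large $M$ by matched expansions, and found a round jet on one and a thin annular jet on the other. Shtern and Hussain \cite{SH93} connected Long's vortex to conical vortices by numerical and formal arguments, and found a third branch, which leads to hysteresis. A loss of existence was also computed for other power law tails in \cite{FFB95}. We know of no proof that \eqref{long}, \eqref{bc} has a solution, nor of the existence of a critical flow force.

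\smallskip
\noindent{\em Homogeneous solutions}. \v Sver\'ak \cite{Sv11} proved that Landau's jets, which have no swirl, are the only nonzero solutions of \eqref{NS} of degree $-1$ which are smooth in $\mathbb R^3\setminus\{0\}$. Goldshtik \cite{Go60} and Serrin \cite{Se72} reduced the equations with swirl to a Riccati equation coupled to an integral relation, and built solutions which are singular on the axis. Conical flows with a regular axis are studied in \cite{YWGL82}. Li, Li and Yan \cite{LLY18} obtained swirling solutions with one singular ray by perturbing swirl free ones. In Long's vortex the swirl is not a perturbation: it creates the pressure which drives the jet.

\subsection{Statement of the results}

The flow force does not parametrize the solutions. We use instead the ratio, measured on the axis,
\be\label{defalpha}
\alpha=\frac{u_z}{\sqrt{-2p}}\Big|_{r=0}=\frac{F'(0)}{\sqrt{S(0)}}.
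\ee

\begin{theorem}[Classification of Long vortices]\label{thmlong}
For each $\alpha>-1$ there is exactly one Long vortex $(F_\alpha,G_\alpha,S_\alpha)$ satisfying \eqref{defalpha}. It depends continuously on $\alpha$, and there are no other Long vortices. Moreover:

\smallskip
\noindent{\em (i) Tail.} $F_\alpha'(x)\sim(2x)^{-1/2}$ as $x\to+\infty$, that is $u_z\sim u_\phi/\sqrt2$.

\smallskip
\noindent{\em (ii) Critical flow force.} The integral \eqref{defM} converges. The function $M(\alpha)$ is continuous and attains its minimum $M_*$, and $M_*>0$. There is no Long vortex with $M<M_*$, and there are at least two for every $M>M_*$.

\smallskip
\noindent{\em (iii) Round jet.} As $\alpha\to+\infty$, locally uniformly in $\xi\ge0$,
$$M(\alpha)\sim\frac\pi3\alpha^2,\qquad F_\alpha\left(\frac{4\xi}{\alpha^2}\right)\to\frac{2\xi}{1+\xi},\qquad G_\alpha\left(\frac{4\xi}{\alpha^2}\right)\to\frac{\xi}{1+\xi}.$$

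\noindent{\em (iv) Annular jet.} For $\alpha<0$, $F_\alpha$ has exactly one positive zero $x_\alpha$. Let $\lambda=\log\frac1{1+\alpha}$. As $\alpha\downarrow-1$ we have $x_\alpha\sim\lambda^2$ and, locally uniformly in $\xi\in\mathbb R$,
$$M(\alpha)\sim\frac{2\pi}3\lambda,\qquad \frac{F_\alpha(x_\alpha+2\lambda\xi)}{\lambda}\to\tanh\xi,\qquad G_\alpha(x_\alpha+2\lambda\xi)\to\frac{1+\tanh\xi}2.$$
\end{theorem}

The second result justifies the slender approximation, and carries the non uniqueness over to the full equations.

\begin{theorem}[Conical vortices at large Reynolds number]\label{thmns}
\ 

\noindent{\em (i) Viscous cores.} Let $\alpha>-1$. For all large $\Rey$ there is a conical vortex such that, as $\Rey\to+\infty$,
$$\left(\frac{4\nu z}{K^2}u_z,\ \frac{ru_\phi}K,\ -\frac{32\nu^2z^2}{K^4}p\right)\to(F_\alpha',G_\alpha,S_\alpha)(x),\qquad \frac J{K^2}\to M(\alpha)-\frac\pi2\log2,$$
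locally uniformly in the variable $x$ of \eqref{ansatz}. On compact subsets of $\{r>0,z>0\}$, $u/K$ converges to the flow with swirl $1/r$ and Stokes stream function $\sqrt{z(R-z)}$, where $R=\sqrt{r^2+z^2}$.

\smallskip
\noindent{\em (ii) Non uniqueness.} Let $\mathcal M>M_*-\frac\pi2\log2$. For all large $\Rey$ there are two distinct conical vortices with $J=\mathcal MK^2$. For both, $ru_\phi/K\to1$ in $\{r>0\}$.

\smallskip
\noindent{\em (iii) Flows without a core.} Let $\mathcal M>0$. For all large $\Rey$ there is a conical vortex with $J=\mathcal MK^2$, and for these flows $ru_\phi/K\to0$ in $\{z>0\}$.

\smallskip
\noindent Thus if $\mathcal M>\max(0,M_*-\frac\pi2\log2)$ and $\Rey$ is large, at least three conical vortices share the same $\nu$, $K$ and $J=\mathcal MK^2$.
\end{theorem}

\noindent{\em Comments on the theorems.}

\smallskip
\noindent{\em 1. Monotone shooting}. The Riccati form of the equations is that of \cite{Go60,Se72}. We do not impose the circulation at infinity, however. We fix the pressure and the axial velocity on the axis, and shoot on the rotation rate of the axis. A faster rotation makes the pressure deficit decay faster, this weakens the entrainment, and a weaker entrainment makes the swirl grow faster. The initial value problem is thus order preserving, which gives uniqueness for swirl of any size.

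\smallskip
\noindent{\em 2. Range of $\alpha$}. For $\alpha<0$ the flow is reversed on the axis. The bound $\alpha>-1$ says that the head $p+\frac12|u|^2$ of the incoming fluid must be negative. The limits in (iii) and (iv) of Theorem \ref{thmlong} are the classical jets of Schlichting and Bickley, as predicted in \cite{FS89}.

\smallskip
\noindent{\em 3. What is not proved}. We do not show that $M(\alpha)$ has a single critical point, so the multiplicities above are lower bounds. The value $3.75$ remains numerical. We also do not address stability.

\smallskip
Section \ref{secshoot} solves the shooting problem for Long's equations and for conical flows at the same time. Section \ref{sectail} gives uniform estimates on the tail. Theorem \ref{thmlong} is proved in Section \ref{secforce}, and Theorem \ref{thmns} in Section \ref{secns}.

\subsection*{Notations}
We write $(r,\phi,z)$ for cylindrical coordinates, $(R,\theta,\phi)$ for spherical coordinates, and $\mu=\cos\theta$. For $\e\ge0$ we let
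$$\ell=\frac1\e\in(0,+\infty],\qquad \sigma(x)=1-\frac{\e x}2,\qquad\rho(x)=x\sigma(x).$$
When $\e=0$, $[a,\ell]$ stands for $[a,+\infty)$. On $[0,\ell]$ we have $\frac12\le\sigma\le1$, and $\rho$ is increasing.

\section{The shooting problem}\label{secshoot}

We embed both problems in one system, in which $\e$ measures the squared opening angle of the core.

\subsection{Renormalization near the axis}

Consider the divergence free field
$$u=\frac\nu R\left(-\psi'(\mu)\ve_R-\frac{\psi(\mu)}{\sin\theta}\ve_\theta+\frac{\Gamma(\mu)}{\sin\theta}\ve_\phi\right),\qquad p=\frac{\nu^2}{R^2}P(\mu),$$
whose Stokes stream function is $\nu R\psi$. Let $\mathcal F=(1-\mu^2)\psi'+2\mu\psi-\frac12\psi^2$. As in \cite{Go60,Se72}, the three components of \eqref{NS} are equivalent to
\be\label{conical}
2P=\mathcal F''-2\psi'-\frac{\psi^2+\Gamma^2}{1-\mu^2},\quad (1-\mu^2)\mathcal F'''=2\Gamma\Gamma',\quad(1-\mu^2)\Gamma''=\psi\Gamma'.
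\ee
For $\e>0$ we set
\be\label{renorm}
\mu=1-\e x,\qquad\psi=2F(x),\qquad\mathcal F=-4N(x),\qquad\Gamma=\sqrt{8/\e}\,G(x),
\ee
and we write $F=\rho V$, $V=2U'/U$. Note that $1-\mu^2=2\e\rho$ and $\mu=\rho'$. The definition of $\mathcal F$ becomes
\be\label{riccati}
V'+\frac{V^2}2=\frac N{\rho^2},\qquad\mbox{that is}\qquad\rho F'=N+\rho'F-\frac{F^2}2,
\ee
and we arrive at the initial value problem
\be\label{ivp}
\left|\begin{array}{l}
\displaystyle U''=\frac N{2\rho^2}U,\qquad G'=\frac g{U^2},\qquad N'''=-\frac{2GG'}\rho\\[8pt]
U(0)=1,\quad U'(0)=\frac\alpha2,\quad G(0)=N(0)=N'(0)=0,\quad N''(0)=1
\end{array}\right.
\ee
with parameters $\alpha\in\mathbb R$ and $g\ge0$.

\begin{lemma}[Local theory]\label{lemlocal}
The problem \eqref{ivp} has a unique maximal solution with $U>0$, defined on an interval $[0,X)$ with $X\le2\ell$. It is analytic, and depends continuously on $(\alpha,g,\e)$, with all its derivatives, on compact subsets. For $g>0$ the functions $N''$ and $n=N/x^2$ are strictly decreasing. If $X$ is finite and $X\le\ell$, then $U\to0$ at $X$.
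\end{lemma}

\begin{proof}
The singular quotients are averages:
\be\label{average}
\frac Gx=g\int_0^1\frac{d\tau}{U^2(\tau x)},\qquad n=\int_0^1(1-\tau)N''(\tau x)d\tau.
\ee
Hence $U\mapsto1+\frac{\alpha x}2+\int_0^x(x-y)\frac{nU}{2\sigma^2}dy$ is a contraction of the ball $\|U-1\|_{L^\infty}\le\frac12$, both among continuous functions on a short interval and among holomorphic functions on a small disc, locally uniformly in the parameters. For $x>0$ the system is a regular ode. The monotonicity follows from $N'''<0$ and \eqref{average}.

Let $X\le\ell$ be finite. If $U$ were bounded below, then $G'$ and $n$ would be bounded, and the solution would extend past $X$. Since $V'\le n/\sigma^2\le2$, the function $Ue^{-Cx}$ decreases for some $C$. So $U\to0$.
\end{proof}

\noindent{\em The case $\e>0$}. If $X>\ell$, $g>0$ and $U'(\ell)=0$, then \eqref{renorm} defines a conical vortex. It is smooth on the axis because $\psi/(1-\mu^2)$ and $\Gamma/(1-\mu^2)$ are analytic in $\mu$. Its Reynolds number is given by
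\be\label{reynolds}
\e\,\Rey^2=8\gamma,\qquad\gamma=G(\ell)^2.
\ee

\noindent{\em The case $\e=0$}. The equations \eqref{long} are invariant under
\be\label{scaling}
(F,G,S)\mapsto\left(F(kx),\sqrt k\,G(kx),k^2S(kx)\right),\qquad k>0,
\ee
and this preserves $\alpha$. A Long vortex has $G'=G'(0)\exp(-\int_0^xF/y\,dy)$, so that $G'(0)>0$ and $S(0)>0$. Rescale it so that $S(0)=1$, and let $N=\int_0^xySdy$. Then \eqref{long} is equivalent to \eqref{ivp} with $\e=0$, and
\be\label{SN}
S=\frac{N'}x=N''+\frac{G^2}x.
\ee
Long vortices thus correspond one to one to the solutions of \eqref{ivp} with
\be\label{goal}
\e=0,\qquad g>0,\qquad X=+\infty,\qquad\gamma=G(+\infty)^2<+\infty,\qquad N''(+\infty)=0.
\ee
One returns to the normalization \eqref{bc} by taking $k=1/\gamma$ in \eqref{scaling}.

\subsection{Comparison and exit conditions}

\begin{lemma}[Comparison]\label{lemcomp}
Fix $\alpha$ and $\e$, and let $0\le g_1<g_2$. On $(0,X_2)\cap[0,\ell]$ the first solution is defined, $V_2<V_1$, $U_2<U_1$, and $N_1''-N_2''$ is positive and increasing.
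\end{lemma}

\begin{proof}
We have $G_2'>G_1'$ at $x=0$. Assume that this holds on $[0,y)$, where $y\le\ell$ is a point at which both solutions are defined. Then $G_2G_2'>G_1G_1'$ on $(0,y)$. So $N_1''-N_2''$ increases, and $N_2<N_1$ on $(0,y]$. By \eqref{riccati}, $V_2<V_1$ on $(0,y]$. Hence $U_2(y)<U_1(y)$, and $G_2'(y)>G_1'(y)$. The inequalities therefore persist as long as both solutions exist. By Lemma \ref{lemlocal}, the first solution cannot stop before the second.
\end{proof}

For $g=\e=0$ the solution is
$$U_0=\cosh\frac x2+\alpha\sinh\frac x2.$$
We now introduce two conditions, both open in $(\alpha,g,\e)$. In each of them, $x_0$ is some point with $0<x_0<\min(X,\ell)$.
\begin{align*}
&(\mathrm E_+)\qquad U'(x_0)>0\ \ \mbox{and}\ \ \rho(x_0)N''(x_0)>\bar G^2,\ \ \mbox{where}\ \ \bar G=G(x_0)+\frac g{(UU')(x_0)}.\\
&(\mathrm E_-)\qquad U'(x_0)<0\ \ \mbox{and}\ \ N(x_0)<0.
\end{align*}

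\begin{lemma}[Exit conditions]\label{lemexit}
\ 

\noindent{\em (i)} Under $(\mathrm E_+)$ the solution exists on $[0,\ell]$, $\inf_{[0,\ell]}N''>0$, and $U'>0$ on $[x_0,\ell]$.

\noindent{\em (ii)} Under $(\mathrm E_-)$, $U'<0$ on $[x_0,X)$.

\noindent{\em (iii)} If $g>0$, $X$ is finite and $X\le\ell$, then $(\mathrm E_-)$ holds.
\end{lemma}

\begin{proof}
(i) As long as $N''>0$, $U$ is convex and lies above its tangent at $x_0$. Integrating $G'=g/U^2$ gives $G\le\bar G$. Hence $N''(x)\ge N''(x_0)-\bar G^2/\rho(x_0)>0$, and the bound propagates to $[x_0,\ell]$.

(ii) Since $n$ decreases, $N$ stays negative and $U$ is concave after $x_0$.

(iii) Suppose that $N\ge0$ on $[0,X)$. Then $N/\rho^2$ is bounded, so $U\le C(X-x)$. It follows that $G\ge c/(X-x)$ near $X$, and
$$N''\le1-\frac{G^2}{\rho(X)}\le1-\frac c{(X-x)^2}.$$
Two integrations give $N\to-\infty$, a contradiction. So $N<0$ near $X$. As $U\to0$, we have $U'<0$ at points arbitrarily close to $X$.
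\end{proof}

\subsection{Selection of the swirl}

\begin{proposition}[The selected solution]\label{propselect}
\ 

\noindent{\em (i)} For $\alpha>-1$ there is a unique $g=g(\alpha,0)$ for which \eqref{goal} holds. For $\alpha\le-1$ there is none. The selected solution has $N''>0$, and $U$ is strictly convex and eventually increasing.

\noindent{\em (ii)} For $\alpha$ in a compact subset of $(-1,+\infty)$ and $\e>0$ small, there is a unique $g=g(\alpha,\e)>0$ such that $X>\ell$ and $U'(\ell)=0$.

\noindent The function $g(\alpha,\e)$ is continuous, up to and including $\e=0$.
\end{proposition}

\begin{proof}
\step{1} A trichotomy for $\e=0$. Let $g>0$, and assume that $(\mathrm E_-)$ fails. Then $X=+\infty$ by Lemma \ref{lemexit}. Let $c_\infty\in[-\infty,1)$ be the limit of $N''$. If $c_\infty<0$, then $n\le-c<0$ for large $x$, and $U$ vanishes by Sturm's theorem. Hence $c_\infty\ge0$, $N''>0$, and $U$ is strictly convex.

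If $U'\le0$ everywhere, then $G'\ge g$ and $N'''\le-2g^2$, which is impossible. So $U$ grows at least linearly, $G$ is bounded, and $\bar G$ stays bounded as $x_0\to+\infty$. If $c_\infty>0$, then $(\mathrm E_+)$ holds for large $x_0$. If $c_\infty=0$, then \eqref{goal} holds. By Lemma \ref{lemexit} (i), the three cases $(\mathrm E_+)$, $(\mathrm E_-)$ and \eqref{goal} exclude one another.

\step{2} Proof of (i). By Lemma \ref{lemcomp}, $U\le U_0$. If $\alpha\le-1$, then $U_0\le e^{-x/2}$, and \eqref{goal} is impossible by step 1.

Let $\alpha>-1$. The condition $(\mathrm E_+)$ holds for $g=0$. For large $g$ the condition $(\mathrm E_-)$ holds, since otherwise step 1 and $U\le U_0$ would give $0<N''(1)\le1-cg^2$. Both conditions are open, so some $g_*>0$ satisfies neither, and hence satisfies \eqref{goal}.

By Lemma \ref{lemcomp}, a solution with $g<g_*$ is global with $c_\infty>0$, while a global solution with $g>g_*$ would have $c_\infty<0$. Thus
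\be\label{sides}
(\mathrm E_+)\ \ \mbox{holds for}\ \ g<g_*,\qquad(\mathrm E_-)\ \ \mbox{holds for}\ \ g>g_*.
\ee
This proves uniqueness. Since the conditions are open, it also proves that $g_*$ is continuous in $\alpha$.

\step{3} Proof of (ii). For $\e>0$ and $g>0$ consider the sets of parameters
$$B_+=\{X>\ell,\ U'(\ell)>0\},\qquad B_-=\{(\mathrm E_-)\ \mbox{holds}\}\cup\{X>\ell,\ U'(\ell)<0\}.$$
They are open. By Lemma \ref{lemexit} they are disjoint, and outside their union we have $X>\ell$ and $U'(\ell)=0$.

Fix $\alpha_0>-1$ and $0<g_1<g(\alpha_0,0)<g_2$. By \eqref{sides}, for $(\alpha,\e)$ close to $(\alpha_0,0)$ the value $g_1$ lies in $B_+$ and $g_2$ lies in $B_-$. So there is a selected value in $(g_1,g_2)$. By Lemma \ref{lemcomp}, all smaller values lie in $B_+$ and all larger ones in $B_-$. This gives uniqueness, and continuity for $\e>0$. Continuity at $\e=0$ follows because $g_1$ and $g_2$ are arbitrary.
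\end{proof}

\section{Uniform control of the tail}\label{sectail}

The two terms in \eqref{defM} diverge logarithmically. The aim of this section is to capture their cancellation uniformly in $\e$. We fix $\alpha_0>-1$ and consider the selected solutions for $(\alpha,\e)$ close to $(\alpha_0,0)$, $\e\ge0$. We let $\gamma=G(\ell)^2$, and denote by $\gamma_0$ its value at $(\alpha_0,0)$. Constants depend only on $\alpha_0$, and limits are taken as $(\alpha,\e)\to(\alpha_0,0)$.

\begin{lemma}[Tail]\label{lemtail}
We have $\gamma\to\gamma_0$. There exist $L_0,\delta_0,C>0$ such that $F$ is concave on $[L_0,\ell]$, and on this interval
\be\label{tail1}
0\le\gamma-G^2\le\frac Cx,\qquad|N'-\gamma|\le C\left(\frac1x+\e x\right),\qquad0\le F\le C\sqrt x.
\ee
On $[L_0,\delta_0\ell]$,
\be\label{tail2}
F^2=2\gamma x\left[1+O\left(x^{-1/2}+\e x\right)\right],\qquad|F'|\le Cx^{-1/2},
\ee
and for finite $L_0\le L\le Y\le\delta_0\ell$,
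\be\label{tail3}
\left|\int_L^Y\left(F'^2-\frac\gamma{2x}\right)dx\right|\le C\left(L^{-1/2}+\e Y\right).
\ee
Finally, for $\e>0$,
\be\label{outer}
\e N(\ell t)\to\gamma_0t(1-t)\ \ \mbox{in}\ \ \mathcal C[0,1],\qquad\sqrt\e F(\ell t)\to\sqrt{2\gamma_0t(1-t)}\ \ \mbox{in}\ \ \mathcal C^1_{\rm loc}(0,1).
\ee
\end{lemma}

\begin{proof}
The selected solutions converge on compact sets to the one at $(\alpha_0,0)$. We may therefore fix $x_0\ge1$ with $U'(x_0)\ge c>0$ and $N(x_0)>0$. From \eqref{ivp},
\be\label{ident}
N'=xN''+\int_0^x\frac{2GG'}\sigma dy.
\ee

\step{1} The source term. If $\e=0$, convexity gives $U\ge cx$ on $[x_0,+\infty)$, and so $G\le C$ and $G'\le Cx^{-2}$. Then \eqref{ivp} and \eqref{ident} give
\be\label{Nexp}
N''=-b+O(x^{-2}),\qquad N'=\gamma_1-bx+O(x^{-1}),
\ee
with $b=0$ and $\gamma_1=\gamma$.

Let $\e>0$. Since $U'(\ell)=0$, the function $N$ has a zero $x_1\in(x_0,\ell)$, and $x_1\to+\infty$. On $[x_0,x_1]$ the function $U$ is convex. So \eqref{Nexp} holds there, with
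$$b=-N''(x_1),\qquad\gamma_1=\int_0^{x_1}\frac{2GG'}\sigma dy,$$
and $\gamma_1\to\gamma_0$ by dominated convergence. Integrating, we find
$$0=N(x_1)=\gamma_1x_1-\tfrac12bx_1^2+O(\log x_1).$$
Hence $bx_1\to2\gamma_0$ and $N'(x_1)\to-\gamma_0$. As $N''$ decreases, $N\le-\frac{\gamma_0}2(x-x_1)$ on $[x_1,\ell]$.

Suppose that $(1+2\delta)x_1\le\ell$ along a sequence, for some $\delta>0$. On the interval $[(1+\delta)x_1,(1+2\delta)x_1]$, which has length $\delta x_1$, we have $U''\le-c_\delta U/x_1$. By Sturm's theorem $U$ vanishes there when $x_1$ is large, a contradiction. Therefore
$$\e x_1\to1,\qquad b/\e\to2\gamma_0.$$
On $[x_1,\ell]$, $U$ is concave and $U'(\ell)=0$, so $U$ is non decreasing. Thus $U\ge cx$ and \eqref{Nexp} hold on all of $[x_0,\ell]$. Moreover
$$|\gamma_1-\gamma|\le C\e\log\ell\le C\left(\frac1x+\e x\right).$$
In both cases we have proved that $\gamma\to\gamma_0$, the first two bounds in \eqref{tail1}, and $F\ge0$ on $[x_0,\ell]$. For $\e>0$, integrating \eqref{Nexp} gives the first limit in \eqref{outer}.

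\step{2} Concavity. Since $N\le Cx$, the equation \eqref{riccati} shows that $F'<0$ wherever $F\ge C_1\sqrt x$, if $C_1$ is large. This proves $F\le C\sqrt x$. We differentiate \eqref{riccati} twice:
\begin{align}
\rho F''+FF'&=N'-\e F,\label{second}\\
\rho F'''+(\rho'+F)F''&=N''-\e F'-F'^2\le\frac C{x^2}-\frac{\gamma_0\e}2-\frac{F'^2}2.\label{third}
\end{align}
Choose $L_1$ large and $\delta_0$ small, so that $N'-\e F\ge\gamma_0/2$ on $[L_1,\delta_0\ell]$. At a zero of $F''$ in this interval, \eqref{second} gives $F'\ge cx^{-1/2}$. The right hand side of \eqref{third} is then negative, after increasing $L_1$. For small $\e>0$ it is also negative on $[\delta_0\ell,\ell]$. So $F'''<0$ at every zero of $F''$ in $[L_1,\ell]$, and once $F''$ is negative it stays negative.

At $(\alpha_0,0)$ there is $L_2\ge L_1$ with $F''(L_2)<0$. Otherwise $F$ would be convex and $O(\sqrt x)$, hence non increasing. Then \eqref{second} would give $xF''\ge\gamma_0/2$ and $F'\to+\infty$, which is absurd. The inequality $F''(L_2)<0$ persists for nearby parameters. So $F$ is concave on $[L_2,\ell]$.

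\step{3} Cancellation. A non negative concave function on $[L_2,\ell]$ satisfies
\be\label{concave}
-\frac{F(x)}{\ell-x}\le F'(x)\le\frac{F(x)}{x-L_2}.
\ee
Hence $|F'|\le C_\delta F/x$ on $[2L_2,(1-\delta)\ell]$, and \eqref{riccati} gives $F^2=2N+O_\delta(\sqrt x)$ there. This proves \eqref{tail2}. It also proves the second limit in \eqref{outer}, because concave functions which converge to a smooth function converge in $\mathcal C^1_{\rm loc}$.

We take $L_0$ so large and $\delta_0$ so small that the bracket in \eqref{tail2} is at least $\frac12$. From \eqref{second},
$$F'^2=\gamma\frac{F'}F+\frac{F'}F\left(N'-\gamma-\e F-\rho F''\right)=\gamma(\log F)'+O\left(x^{-2}+\e+|F''|\right).$$
By concavity, $\int_L^Y|F''|=F'(L)-F'(Y)\le CL^{-1/2}$. We integrate and use \eqref{tail2} at both end points to obtain \eqref{tail3}.
\end{proof}

\section{The flow force}\label{secforce}

Throughout this section $\e=0$, and $(F,G,S)$ is the selected solution, normalized by $S(0)=1$. We have
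\be\label{Sint}
S(x)=\int_x^{+\infty}\frac{G^2}{y^2}dy,\qquad M=\frac\pi\gamma\int_0^{+\infty}\left(F'^2-\frac S2\right)dx.
\ee
We let $\omega=\sqrt{2n}$, so that
\be\label{omega}
V'=\frac{\omega^2-V^2}2,\qquad U''=\frac{\omega^2}4U.
\ee
The function $\omega$ decreases, $x\omega=\sqrt{2N}$ increases, and $S\le\omega^2\le1$.

\subsection{Positivity}

\begin{lemma}[Formula for the flow force]\label{lemforce}
The function $M(\alpha)$ is finite, continuous and positive. With $Z=xV'+\frac V2$,
\be\label{formula}
M=\frac\pi\gamma\int_0^{+\infty}\left(F'^2-\frac{G^2}{2x}\right)dx-\frac\pi2=\frac\pi\gamma\left(\int_0^{+\infty}Z^2dx+\frac{\gamma+\alpha}2\right).
\ee
\end{lemma}

\begin{proof}
By \eqref{SN}, $\int_0^YS=N'(Y)+\int_0^YG^2/x$, and $N'(Y)\to\gamma$. This gives the first formula. By Lemma \ref{lemtail}, $\gamma$ is continuous and the integral converges locally uniformly in $\alpha$. So $M$ is continuous.

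Next, $F'=Z+\frac V2$ and $S=N'/x$. Integrating by parts and using \eqref{riccati}, we get
$$\int_0^YF'^2=\int_0^Y\left(Z^2+\frac{V^2}4\right)+\frac{F(Y)^2}{2Y},\qquad\int_0^YS=\frac{N(Y)}Y+V(Y)-\alpha+\int_0^Y\frac{V^2}2.$$
Since $F^2/(2Y)\to\gamma$, $N/Y\to\gamma$ and $V\to0$, the second formula follows.

Positivity is now clear for $\alpha\ge0$. Let $\alpha<0$. Then $V\le\tanh\frac x2$ by \eqref{omega}, so $G'\cosh^2\frac x2$ is non decreasing. This means that $G$ is a convex function of $\tanh\frac x2$, and therefore $G\le\sqrt\gamma\tanh\frac x2$. By \eqref{Sint},
$$1=S(0)\le\gamma\int_0^{+\infty}\min\left(\frac14,\frac1{x^2}\right)dx=\gamma.$$
Hence $\gamma+\alpha>0$.
\end{proof}

At the two ends of the curve, $\int Z^2$ concentrates in a jet. The next bound controls the outer part, with a constant which does not depend on $\alpha$.

\begin{lemma}[Energy bound]\label{lemenergy}
If $F(y)\ge1$ and $V(y)\ge\omega(y)/2$, then
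$$\int_y^{+\infty}Z^2dx\le C\left(\frac{Z(y)^2}{V(y)}+\gamma+\frac1y\right)$$
for a universal constant $C$.
\end{lemma}

\begin{proof}
Both inequalities persist for $x\ge y$, because $F'>0$ where $F=1$, and $V'>0>\omega'$ where $V=\omega/2$. Let $m=N/x$. It increases to $\gamma$, and $m'\le n\le2V^2$ for $x\ge y$. Hence $\int_y^{+\infty}(m'/V)^2\le2\gamma$. Differentiating \eqref{riccati} gives
$$Z'+\left(V-\frac1{2x}\right)Z=m'-\frac V{4x}.$$
We multiply by $Z/V$:
$$\frac12\left(\frac{Z^2}V\right)'+\left(1+\frac{V'}{2V^2}-\frac1{2F}\right)Z^2=Z\left(\frac{m'}V-\frac1{4x}\right).$$
As $V'\ge-V^2/2$, the coefficient of $Z^2$ is at least $\frac14$. We conclude by Young's inequality and integration.
\end{proof}

\subsection{The case $\alpha$ large}

\begin{lemma}[Round jet]\label{lemround}
Assertion {\em (iii)} of Theorem \ref{thmlong} holds.
\end{lemma}

\begin{proof}
Let $x=2\xi/\alpha$. By \eqref{omega}, $U\ge1+\xi$ and $U\to1+\xi$ in $\mathcal C^2_{\rm loc}$. By dominated convergence, $G/\sqrt\gamma\to\xi/(1+\xi)$, with $G/\sqrt\gamma\le\min(1,C\xi)$. Then \eqref{Sint} gives
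$$1=\frac{\gamma\alpha}2\left(\int_0^{+\infty}\frac{d\xi}{(1+\xi)^2}+o(1)\right),$$
that is $\gamma\sim2/\alpha$. Locally uniformly,
$$F\to\frac{2\xi}{1+\xi},\qquad\frac V\alpha\to\frac1{1+\xi},\qquad\frac Z\alpha\to\frac{1-\xi}{2(1+\xi)^2}.$$
For fixed $L\ge2$ and large $\alpha$, Lemma \ref{lemenergy} applies at $\xi=L$, and bounds the outer part of $\int Z^2$ by $C\alpha/L$. Hence
$$\frac1\alpha\int_0^{+\infty}Z^2dx\to\frac12\int_0^{+\infty}\frac{(1-\xi)^2}{(1+\xi)^4}d\xi=\frac16.$$
By \eqref{formula}, $M\sim\frac{\pi\alpha}2\left(\frac\alpha6+\frac\alpha2\right)=\frac\pi3\alpha^2$. The limits of $F_\alpha$ and $G_\alpha$ follow from \eqref{scaling} with $k=1/\gamma$.
\end{proof}

\subsection{The case $\alpha$ close to $-1$}

\begin{lemma}[Annular jet]\label{lemannular}
Assertion {\em (iv)} of Theorem \ref{thmlong} holds.
\end{lemma}

\begin{proof}
For $\alpha<0$ the strictly convex function $U$ has one critical point $x_c>0$. It is the only positive zero of $F$. We let $\omega_c=\omega(x_c)$ and $\xi=\omega_c(x-x_c)/2$.

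\step{1} The layer is thin. Since $V\le2U_0'/U_0$,
\be\label{xclower}
x_c\ge\log\frac{1-\alpha}{1+\alpha}\ge\lambda.
\ee
From $U\le U_0$ and \eqref{Sint},
$$g^2\int_0^{+\infty}\left(\frac1x\int_0^x\frac{dy}{U_0^2}\right)^2dx\le1.$$
As $U_0\to e^{-x/2}$, Fatou's lemma gives $g\to0$. Hence $N\to x^2/2$ locally uniformly, and $\omega_cx_c=\sqrt{2N(x_c)}\to+\infty$.

For bounded $\xi$ we thus have $x/x_c\to1$. The monotonicity of $\omega$ and of $x\omega$ then gives $\omega/\omega_c\to1$. Therefore
$$U/U(x_c)\to\cosh\xi\quad\mbox{in}\ \ \mathcal C^2_{\rm loc}.$$
For $x\le x_c$ we have $\omega\ge\omega_c$, and so
\be\label{inside}
V\le-\omega_c\tanh|\xi|,\qquad U\ge U(x_c)\cosh\xi.
\ee
For $\xi\ge1$, convexity gives $U\ge c\,\xi\,U(x_c)$. By dominated convergence,
\be\label{Glayer}
\frac G{\sqrt\gamma}\to\frac{1+\tanh\xi}2,\qquad\mbox{and}\qquad G'\le C\sqrt\gamma\,\omega_ce^{-\omega_c(x_c-x)}\ \ \mbox{for}\ \ x\le x_c.
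\ee

\step{2} Position of the layer. By \eqref{Glayer}, $G(x_c\tau)^2/\gamma$ tends to $0$ for $\tau<1$ and to $1$ for $\tau>1$, and it is bounded by $\min(1,C\tau^2)$. We insert this in \eqref{Sint} at $x=0$ and at $x=x_c$, and obtain
$$\gamma\sim x_c,\qquad S(x_c)\to1,\qquad\omega_c\to1.$$
Now let $A(x)=\frac12\int_0^x(1-V)$. By \eqref{omega}, $\left((1+V)e^{-A}\right)'=-\frac12(1-\omega^2)e^{-A}$, so that
$$1+\alpha=e^{-A(x_c)}+\frac12\int_0^{x_c}(1-\omega^2)e^{-A}dx.$$
On $[0,x_c]$, \eqref{inside} gives $A\ge\omega_cx-C$. Moreover \eqref{Glayer} gives
$$1-\omega^2\le1-S=\int_0^x\frac{G^2}{y^2}dy\le Cx_c^2e^{-2\omega_c(x_c-x)}.$$
Hence $1+\alpha\le Cx_c^2e^{-\omega_cx_c}$. Together with \eqref{xclower}, this proves $x_c\sim\lambda$.

\step{3} The flow force. Locally in $\xi$ we have $V\to\tanh\xi$ and $Z/x_c\to\frac12\cosh^{-2}\xi$. Let $L\ge1$ be fixed. By Lemma \ref{lemenergy}, the region $\xi\ge L$ contributes at most $(Ce^{-4L}+o(1))x_c^2$ to $\int Z^2$.

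On $[0,x_c]$ we have $V>-\omega$. Indeed, by \eqref{omega} the inequality $V\le-\omega$ would persist up to $x_c$. So $0<V'\le\frac12$ and $|V|\le1$ on this interval. If $x_L$ is the point where $\xi=-L$, then
$$\int_0^{x_L}Z^2dx\le x_c^2\left(V(x_L)+1\right)+x_c\le(Ce^{-2L}+o(1))x_c^2.$$
We let $L\to+\infty$ and find
$$\frac1{x_c^2}\int_0^{+\infty}Z^2dx\to\frac12\int_{\mathbb R}\frac{d\xi}{\cosh^4\xi}=\frac23.$$
By \eqref{formula}, $M\sim\frac{2\pi}3\lambda$. The remaining assertions follow from \eqref{scaling}, with $x_\alpha=\gamma x_c$.
\end{proof}

\subsection{Proof of Theorem \ref{thmlong}}

The classification is Proposition \ref{propselect} (i). Continuity in $\alpha$ follows from the continuity of $g$ and $\gamma$. By Lemma \ref{lemtail}, $F_\alpha$ is concave near infinity and $F_\alpha\sim\sqrt{2x}$, which gives (i). Assertions (iii) and (iv) are Lemmas \ref{lemround} and \ref{lemannular}. They show that the continuous positive function $M$ tends to $+\infty$ at both ends of $(-1,+\infty)$. It therefore attains a minimum $M_*>0$ at some $\alpha_*$, and takes every larger value on each side of $\alpha_*$. This proves (ii).\qed

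\section{Conical vortices at large Reynolds number}\label{secns}

We now return to the full equations \eqref{NS}.

\subsection{The flux of momentum}

Let $f=-\psi'$. On the unit sphere the viscous stresses are $\tau_{RR}=-2\nu^2f$ and $\sin\theta\,\tau_{R\theta}=\nu^2\left(2\psi-(1-\mu^2)f'\right)$. Hence
$$\frac J{2\pi\nu^2}=\int_0^1\left[\mu(f^2+P+2f)+f\psi+2\psi-(1-\mu^2)f'\right]d\mu.$$
We insert $P$ from \eqref{conical} and integrate by parts, using $\psi(0)=\psi(1)=0$, $\mathcal F(1)=\mathcal F'(1)=0$ and $\mathcal F(0)=-f(0)$:
$$\frac J{2\pi\nu^2}=\int_0^1\mu\left(\psi'^2-\frac{\psi^2+\Gamma^2}{2(1-\mu^2)}\right)d\mu+3\int_0^1\psi\,d\mu-\frac{\mathcal F(0)}2.$$
In the variables \eqref{renorm} this reads
\be\label{J}
\left|\begin{array}{l}
\displaystyle\frac J{2\pi\nu^2}=\frac{4I}\e+6\e\int_0^\ell Fdx+2N(\ell)\\[10pt]
\displaystyle I=\int_0^\ell(1-\e x)\left(F'^2-\frac{G^2}{2\rho}-\frac{\e F^2}{4\rho}\right)dx.
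\end{array}\right.
\ee

\subsection{Vortices with a core}

\begin{lemma}[Convergence of the flow force]\label{lemJ}
For the conical vortices given by Proposition \ref{propselect} {\em (ii)},
$$\frac J{K^2}\to M(\alpha_0)-\frac\pi2\log2\qquad\mbox{as}\ \ (\alpha,\e)\to(\alpha_0,0).$$
\end{lemma}

\begin{proof}
By Lemma \ref{lemtail}, $\e N(\ell)\to0$ and $\e^2\int_0^\ell F\to0$. So \eqref{reynolds} and \eqref{J} give $J/K^2=\pi I/\gamma+o(1)$. We fix $L$ large and $\delta$ small, and split $I$ into four parts.

\smallskip
\noindent\underline{The core $[0,L]$}. This part converges to $\int_0^L(F'^2-\frac{G^2}{2x})$, evaluated at $(\alpha_0,0)$.

\smallskip
\noindent\underline{The overlap $[L,\delta\ell]$}. By \eqref{tail1} and \eqref{tail2} the integrand is $F'^2-\frac\gamma{2x}+O(x^{-2}+\e)$. By \eqref{tail3} this part is $O(L^{-1/2}+\delta)$.

\smallskip
\noindent\underline{The outer flow $[\delta\ell,(1-\delta)\ell]$}. By \eqref{outer} this part converges to $\gamma_0\int_\delta^{1-\delta}h(t)dt$, where
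$$h(t)=\frac{(1-2t)^2}{2t}-\frac{1-t}{t(2-t)}-\frac{(1-t)^2}{2-t}=3t-2-\frac1{2(2-t)}.$$
We have $\int_0^1h=-\frac12(1+\log2)$.

\smallskip
\noindent\underline{Near the plane $[(1-\delta)\ell,\ell]$}. Here $F'<0$, by \eqref{outer} and concavity. Then \eqref{concave} gives $(1-\e x)F'^2\le-\e FF'$, whose integral is $\frac\e2F((1-\delta)\ell)^2=O(\delta)$. The other two terms of the integrand are $O(\e)$. So this part is $O(\delta)$.

\smallskip
We let $L\to+\infty$ and $\delta\to0$. By the first formula in \eqref{formula}, $\pi I/\gamma$ tends to $M(\alpha_0)+\frac\pi2-\frac\pi2(1+\log2)$.
\end{proof}

\subsection{Flows without a core}

In the third family the jet runs along the plane, and the swirl is confined to it. We integrate from the plane, which is the stable direction of \eqref{riccati} when $V<0$.

\begin{lemma}[Jet along the plane]\label{lemwall}
Assertion {\em (iii)} of Theorem \ref{thmns} holds.
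\end{lemma}

\begin{proof}
In steps 1 and 2, $\ell$ is large, $0<\gamma\le\ell^2$, and constants are universal.

\step{1} The fixed point map. Let $n:[0,\ell]\to[\frac14,\frac12]$ be continuous. We solve
$$V'+\frac{V^2}2=\frac n{\sigma^2},\qquad V(\ell)=0$$
backwards. Since $\frac12\le2n/\sigma^2\le4$,
\be\label{Vwall}
-2\le V\le-\frac1{\sqrt2}\tanh\frac{\ell-x}{2\sqrt2},\qquad\int_x^yV\le C-\frac{y-x}2\quad\mbox{for}\ \ x\le y.
\ee
Let $G$ solve $G''+VG'=0$ with $G(0)=0$ and $G(\ell)=\sqrt\gamma$. Then $G'(x)=G'(\ell)\exp\int_x^\ell V$, and $V\ge-2$ gives $G'(\ell)\le3\sqrt\gamma$. Hence
\be\label{Gwall}
G'+\frac G{\min(1,x)}\le C\sqrt\gamma\,e^{-(\ell-x)/2},\qquad\frac{GG'+G^2}\rho\le C\ell e^{-(\ell-x)/2}.
\ee
Define $N$ from $G$ as in \eqref{ivp}, and let $\tilde n=N/x^2$. By Taylor's formula,
$$\tilde n=\frac12+\frac x2\int_0^1(1-\tau)^2N'''(\tau x)d\tau,\qquad\tilde n'=\int_0^1\tau(1-\tau)N'''(\tau x)d\tau.$$
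Since $0\le-N'''(\tau x)\le C\ell e^{-\ell(1-\tau)/2}$, we obtain
\be\label{nwall}
\frac12-\frac C\ell\le\tilde n\le\frac12,\qquad|\tilde n'|\le\frac C\ell.
\ee
So $n\mapsto\tilde n$ is a continuous compact map of this convex set into itself. A fixed point solves \eqref{ivp} with $\alpha=V(0)$, $g=G'(0)$ and $U'(\ell)=0$. It therefore defines a conical vortex.

\step{2} Flow force at a fixed point. By \eqref{Vwall} and \eqref{Gwall}, the term in $G^2$ and the term $6\e\int F$ contribute $O(\ell)$ to the right hand side of \eqref{J}. The term in $F^2$ contributes
$$-\int_0^\ell\rho\rho'V^2dx\ge-2\rho(\ell)^2=-\frac{\ell^2}2,$$
and $2N(\ell)=\ell^2+O(\ell)$ by \eqref{nwall}.

It remains to bound the non negative term in $F'^2$. We have $V''+VV'=(n/\sigma^2)'=O(1/\ell)$ and $|V'(\ell)|\le2$. So \eqref{Vwall} gives $|V'|\le C(e^{-(\ell-x)/2}+1/\ell)$, and
$$\frac4\e\int_0^\ell(1-\e x)F'^2dx\le C\int_0^\ell(\ell-x)\left(1+\ell^2V'^2\right)dx\le C\ell^2.$$
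Altogether there is a universal $C_0>1$ such that
\be\label{Jwall}
\ell^2<\frac J{\nu^2}<C_0\ell^2.
\ee

\step{3} Choice of $\ell$. Let
$$\ell_+=\sqrt{\mathcal M}\,\Rey,\qquad\ell_-=\frac{\ell_+}{\sqrt{C_0}},\qquad\gamma=\frac{\Rey^2}{8\ell}.$$
For large $\Rey$ we have $\gamma\le\ell^2$ for all $\ell\in[\ell_-,\ell_+]$. We view $n$ as a function of $x/\ell\in[0,1]$. For any pair $(n,\ell)$ we define $J$ by \eqref{J}, from the functions $F=\rho V$, $G$ and $N$ of step 1. Let $\tilde\ell$ be the projection of $\ell+\mathcal M-J/K^2$ onto $[\ell_-,\ell_+]$.

By Schauder's theorem, $(n,\ell)\mapsto(\tilde n,\tilde\ell)$ has a fixed point. If $\ell=\ell_-$ there, then $J<\mathcal MK^2$ by \eqref{Jwall}, and $\tilde\ell>\ell$, which is impossible. The case $\ell=\ell_+$ is excluded in the same way. So $\ell$ is an interior point, and $J=\mathcal MK^2$. Finally, \eqref{Gwall} gives $0\le ru_\phi/K\le Ce^{-\ell\mu/2}$, which tends to $0$ for $z>0$.
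\end{proof}

\subsection{Proof of Theorem \ref{thmns}}

Let $\alpha$ range over a compact interval of $(-1,+\infty)$. By Proposition \ref{propselect} and Lemmas \ref{lemtail} and \ref{lemJ}, $\gamma$ and $J/K^2$ extend to continuous functions of $(\alpha,\e)$ for small $\e\ge0$. In particular $c_1<\gamma<c_2$ for some positive constants. For large $\Rey$ the function $\e\Rey^2-8\gamma$ is then negative at the left end, and positive at the right end, of the interval
$$\mathcal E=\left[\frac{8c_1}{\Rey^2},\frac{8c_2}{\Rey^2}\right].$$

\noindent\underline{Proof of (i)}. For fixed $\alpha$ we choose $\e\in\mathcal E$ such that \eqref{reynolds} holds. Near the axis, $1-\mu\sim r^2/(2z^2)$. So the variable $x$ of \eqref{ansatz} is asymptotic to $\gamma$ times the variable $x$ of \eqref{renorm}. On bounded sets of the latter,
$$u_z=\frac{2\nu}{\e R}\left(F'+O(\e)\right),\qquad ru_\phi=\frac{KG}{\sqrt\gamma},\qquad p=-\frac{2\nu^2}{\e^2R^2}\left(N''+\frac{G^2}\rho+O(\e)\right).$$
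Convergence in the core now follows from \eqref{reynolds}, \eqref{scaling}, \eqref{SN} and continuous dependence. The limit of $J/K^2$ is given by Lemma \ref{lemJ}. Away from the axis and the plane, \eqref{tail1} and \eqref{outer} give $\Gamma/\Rey\to1$ locally uniformly, and $\psi/\Rey\to\sqrt{\mu(1-\mu)}$ in $\mathcal C^1_{\rm loc}(0,1)$.

\smallskip
\noindent\underline{Proof of (ii)}. By Theorem \ref{thmlong} there are $\alpha_1<\alpha_*<\alpha_2$ such that
$$M(\alpha_*)<\mathcal M+\frac\pi2\log2<\min\left(M(\alpha_1),M(\alpha_2)\right).$$
For large $\Rey$, the Poincar\'e--Miranda theorem applies to the map
$$(\alpha,\e)\mapsto\left(\frac J{K^2}-\mathcal M,\ \e\Rey^2-8\gamma\right)$$
on each of the rectangles $[\alpha_1,\alpha_*]\times\mathcal E$ and $[\alpha_*,\alpha_2]\times\mathcal E$. Here $J/K^2$ is the dimensionless flow force of the selected solution. We obtain an interior zero in each rectangle. The two flows are distinct, because $(\alpha,\e)$ can be read off from the velocity: $\mathcal F''(1)=-4/\e^2$ and $\psi'(1)=-2\alpha/\e$. The convergence $ru_\phi/K\to1$ follows from \eqref{tail1}.

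\smallskip
Assertion (iii) is Lemma \ref{lemwall}. For large $\Rey$ its flow differs from the two flows of (ii), since $ru_\phi/K$ has a different limit.\qed

\end{document}
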